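\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ch}{\mathfrak{ch}}
\newcommand{\de}{\mathfrak{de}}
\newcommand{\debar}{\overline{\de}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\BetaI}{\mathrm{Beta}_{\mathrm{I}}}
\newcommand{\BetaII}{\mathrm{Beta}_{\mathrm{II}}}
\newcommand{\GBI}{\mathrm{GB}_{\mathrm{I}}}
\newcommand{\GBII}{\mathrm{GB}_{\mathrm{II}}}
\newcommand{\TBI}{\mathrm{TB}^G_{\mathrm{I}}}
\newcommand{\TBII}{\mathrm{TB}^G_{\mathrm{II}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
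\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Characterization of tree beta models]{A short proof of the
independence characterization of tree beta models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gyotoku, Sasada and Weso\l owski attached to a tree with edge weights two
families of beta-type laws, $\TBI$ and $\TBII$, and a system of coordinates
for each choice of root. They showed that these laws are characterized by the
independence of the coordinates in each system rooted at a leaf. Their proof
is an induction that rests on two bivariate theorems of Ko\l odziejek, Letac,
Piccioni and Weso\l owski, one of which requires solving a hypergeometric
difference equation.

We give a short self-contained proof, for both kinds at once and with no
assumption on densities or moments. Each edge carries a random $2\times2$
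matrix $\Pi$, and the ratio $\E\det\Pi/\det\E\Pi$ can be computed from the
rows or from the columns. Comparing the two answers shows that every root
coordinate has an ordinary beta law, and this determines the joint law. No
bivariate characterization is used.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

A map of two variables is independence preserving (IP) if it sends some pair
of independent non-Dirac random variables to another such pair. Often only a
few laws can occur: the Kac--Bernstein theorem singles out the Gaussian laws
in this way, and the Lukacs theorem the gamma laws. Sasada and Uozumi
\cite{SU24} found a hierarchy of IP maps among the quadrirational Yang--Baxter
maps. The corresponding characterizations of the generalized inverse Gaussian,
Kummer and generalized beta laws were proved in \cite{LW24}, \cite{KW25} and
\cite{KLPW25}.

Each of these three families has a multivariate relative indexed by a tree.
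The first two are studied in \cite{MW04} and \cite{PW16}. The third consists
of the tree-beta laws of Gyotoku, Sasada and Weso\l owski \cite{GSW26}, which
for zero edge weights are instances of the graph Dirichlet-type laws of
\cite{DKWZ25}.

The characterization of the tree-beta laws is proved in \cite{GSW26} by
removing one leaf at a time. Each step calls on Theorem 1.2 or Theorem 3.2 of
\cite{KLPW25}, through one of three changes of variables, and most of the
difficulty lies in those theorems. The proof of the former introduces
three-parameter transforms of hypergeometric type, derives a dichotomy,
excludes one branch by comparing supports, solves several discrete functional
equations, and finally solves a hypergeometric difference equation. There is
another approach to the bivariate problem, by web geometry \cite{Gyo26}, but
it assumes positive continuous densities.

Our aim is to replace both the induction and the bivariate theorems by a
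computation of $2\times 2$ determinants. Beyond elementary calculus and
probability, we use two textbook facts. A law on $[0,1]$ is determined by its
moments. A locally finite measure with zero distributional gradient on a
connected open subset of $\R^d$ is a multiple of Lebesgue measure.

Several ingredients have precedents. Sections \ref{sec:maps} and
\ref{sec:forward} are a condensed form of arguments in \cite{GSW26}, included
to make the proof complete. For a model of the first kind on two vertices, our
moment identity \eqref{eq:key} appears, in other variables, in the proof of
\cite[Theorem 3.2]{KLPW25}. Independence of the row sums of a random table
from its normalized rows is the global parameter independence of Bayesian
networks. Its stability under updating goes back to \cite{SL90}, and rows are
compared with columns in \cite{GH97} to characterize the Dirichlet law. A
change of measure is used to avoid moment assumptions in \cite{PW18}.
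Condition \eqref{eq:neutral} is a form of neutrality, as in \cite{Fab73}.
Recognizing a beta law from ratios of moments is in the spirit of Johnson's
argument \cite{Zab82}, and recovering a law from its one-site conditional laws
is familiar from \cite{Bes74}. What we add is the derivation of
\eqref{eq:key} by determinants, valid for both kinds and on every edge of
every tree, and the direct passage from it to the joint law.

Subsection \ref{sub:biv} contains the determinant identity, and Subsection
\ref{sub:models} the definitions and the two theorems. Section \ref{sec:maps}
treats the coordinates. The independence property is proved in Section
\ref{sec:forward} and the characterization in Section \ref{sec:converse}.

\subsection{Bivariate prototypes}\label{sub:biv}

Consider the model of the second kind on a single edge of weight $q\neq1$. The
hypothesis on the positive vector $K=(S,T)$ is that $X=S\frac{1+qT}{1+T}$ is
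independent of $T$, and that $T\frac{1+qS}{1+S}$ is independent of $S$. Form
the random probability table
\[
\frac1{1+S+T+qST}\begin{pmatrix}1&T\\ S&qST\end{pmatrix}.
\]
Its first row sum is $1/(1+X)$, and its normalized rows are functions of $T$.
So the row sums are independent of the normalized rows, and the same is true
for the columns.

To exploit this, for a square integrable random variable $A$ with
$\E A\notin\{0,1\}$ put
\begin{equation}\label{eq:kappa}
\kappa(A)=\frac{\E[A(1-A)]}{\E[A]\,\E[1-A]}
=1-\frac{\operatorname{Var}A}{\E[A]\,\E[1-A]}.
\end{equation}
Thus $\kappa(A)=1$ exactly when $A$ is Dirac.

\begin{proposition}\label{prop:det}
Let $A$ be as above, and let $(\xi,\eta)$ be an integrable pair, independent
of $A$, with $\E\xi\neq\E\eta$. Then the matrix
\begin{equation}\label{eq:rows}
\Pi=\begin{pmatrix}A&0\\0&1-A\end{pmatrix}
\begin{pmatrix}\xi&1-\xi\\ \eta&1-\eta\end{pmatrix}
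\end{equation}
satisfies $\det\E\Pi\neq0$ and $\kappa(A)=\E\det\Pi/\det\E\Pi$.
\end{proposition}

\begin{proof}
The second factor has determinant $\xi-\eta$. By independence,
\[
\E\det\Pi=\E[A(1-A)]\,(\E\xi-\E\eta),\qquad
\det\E\Pi=\E[A]\,\E[1-A]\,(\E\xi-\E\eta).\qedhere
\]
\end{proof}

The ratio $\E\det\Pi/\det\E\Pi$ is unchanged by transposition. Hence, if the
proposition applies to $\Pi$ and to its transpose, the first row sum and the
first column sum have the same $\kappa$. The entries need not be positive,
which will let us treat the first kind as well.

\subsection{Tree-beta models of the first and second kind}\label{sub:models}

We keep the notation of \cite{GSW26}. Let $G=(V,E)$ be a finite tree with at
least two vertices and with edge weights $q=(q_e)_{e\in E}$. When $G$ is
rooted at $r$, we write $\ch^{(r)}(v)$ for the set of children of $v$,
$\de^{(r)}(v)$ for the set of its strict descendants,
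$\debar^{(r)}(v)=\de^{(r)}(v)\cup\{v\}$, and $v_r$ for the parent of
$v\neq r$. For $U\subseteq V$, let $E_U$ be the set of edges with both ends in
$U$, and for $k\in\R^V$ put
\[
\delta_U(k)=\sum_{C\subseteq U}\ \prod_{e\in E_C}q_e\prod_{v\in C}k_v,
\qquad \Delta_U(k)=\delta_U(-k).
\]
Let $\cD=\{k\in(0,1)^V:\Delta_U(k)>0\text{ for all }U\subseteq V\}$.

The laws $\GBI(\alpha,\beta,\gamma;q)$ on $(0,1)$ and
$\GBII(\alpha,\beta,\gamma;q)$ on $(0,\infty)$ have densities proportional to
\[
x^{\alpha-1}(1-x)^{\beta-1}(1-qx)^{-\gamma}
\quad\text{and}\quad
x^{\alpha-1}(1+x)^{-\beta}(1+qx)^{-\gamma},
\]
respectively. For $\gamma=0$ they are denoted by $\BetaI(\alpha,\beta)$ and
$\BetaII(\alpha,\beta)$.

\begin{definition}\label{def:laws}\leavevmode
\begin{enumerate}
\item[(i)] Let $q\in(-\infty,1)^E$, $\beta>0$ and $a\in(0,\infty)^V$. The law
$\TBI(a,\beta,q)$ on $\cD$ has density proportional to
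$\Delta_V(k)^{\beta-1}\prod_{v}k_v^{a_v-1}$.
\item[(ii)] Let $q\in[0,\infty)^E$, $\beta>0$ and $a\in(0,\beta)^V$, with
$a_v+a_w<\beta$ for each edge $\{v,w\}$ of weight zero. The law
$\TBII(a,\beta,q)$ on $(0,\infty)^V$ has density proportional to
$\delta_V(k)^{-\beta}\prod_{v}k_v^{a_v-1}$.
\end{enumerate}
\end{definition}

Integrability is checked in Section \ref{sec:forward}.

\begin{definition}\label{def:maps}
For $r\in V$, and $q$ as in (i) and (ii) respectively, the maps $\Psi^{(r)}$
on $\cD$ and $\psi^{(r)}$ on $(0,\infty)^V$ have components
\[
\Psi^{(r)}_v=1-\frac{\Delta_{\debar^{(r)}(v)}}{\Delta_{\de^{(r)}(v)}},
\qquad
\psi^{(r)}_v=\frac{\delta_{\debar^{(r)}(v)}}{\delta_{\de^{(r)}(v)}}-1,
\qquad v\in V.
\]
\end{definition}

The following are the two main theorems of \cite{GSW26}.

\begin{theorem}\label{thm:direct}
Let the parameters be as in Definition \ref{def:laws}, and let $r\in V$ be
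arbitrary.
\begin{enumerate}
\item[(i)] A $\cD$-valued random vector $K$ has law $\TBI(a,\beta,q)$ if and
only if
\[
\Psi^{(r)}(K)\sim\BetaI(a_r,\beta)\otimes\bigotimes_{v\neq r}
\GBI(a_v,\beta+a_{v_r},a_{v_r};q_{v_r,v}).
\]
\item[(ii)] A $(0,\infty)^V$-valued random vector $K$ has law
$\TBII(a,\beta,q)$ if and only if
\[
\psi^{(r)}(K)\sim\BetaII(a_r,\beta)\otimes\bigotimes_{v\neq r}
\GBII(a_v,\beta-a_{v_r},a_{v_r};q_{v_r,v}).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:char}\leavevmode
\begin{enumerate}
\item[(i)] Let $q\in(-\infty,1)^E$ and let $K$ be $\cD$-valued. If
$\Psi^{(\ell)}(K)$ has independent non-Dirac components for each leaf $\ell$,
then $K\sim\TBI(a,\beta,q)$ for some $a,\beta$ as in Definition
\ref{def:laws}(i).
\item[(ii)] Let $q\in([0,\infty)\setminus\{1\})^E$ and let $K$ be
$(0,\infty)^V$-valued. If $\psi^{(\ell)}(K)$ has independent non-Dirac
components for each leaf $\ell$, then $K\sim\TBII(a,\beta,q)$ for some
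$a,\beta$ as in Definition \ref{def:laws}(ii).
\end{enumerate}
\end{theorem}

\subsection{Future projects}

Theorem 1.2 of \cite{KLPW25} concerns a two-parameter family of maps. The tree
models involve only a one-parameter subfamily and boundary cases, and we do
not reprove that theorem for the remaining maps. It would be interesting to
find a version of Proposition \ref{prop:det} that covers them. One may also
ask how much of Section \ref{sec:converse} survives on graphs with cycles,
where condition \eqref{eq:neutral} still makes sense.

\section{Graph polynomials and the maps
\texorpdfstring{$\Psi^{(r)}$, $\psi^{(r)}$}{Psi, psi}}\label{sec:maps}

From now on the two kinds are treated together, with the following notation.
\[
\begin{array}{l|cccccc}
 &\sigma&P_U&\cK&I&x^{(r)}&\lambda\\ \hline
\text{first kind}\rule{0pt}{2.6ex}&-1&\Delta_U&\cD&(0,1)&\Psi^{(r)}&\beta-1\\
\text{second kind}&+1&\delta_U&(0,\infty)^V&(0,\infty)&\psi^{(r)}&-\beta
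\end{array}
\]
In both cases $\cK$ is open, every $P_U$ is positive on $\cK$, and
$1+\sigma x_v^{(r)}=P_{\debar^{(r)}(v)}/P_{\de^{(r)}(v)}$. For an edge
$\{v,w\}$ put
\[
\rho_{v,w}(t)=\frac{1+\sigma q_{v,w}t}{1+\sigma t}>0,\qquad t\in I\cup\{0\}.
\]

\begin{lemma}\label{lem:coord}
For each $r\in V$, the map $k\mapsto x=x^{(r)}(k)$ is a diffeomorphism of
$\cK$ onto $I^V$, and
\begin{align}
x_v&=k_v\prod_{w\in\ch^{(r)}(v)}\rho_{v,w}(x_w),\qquad v\in V,
\label{eq:rec}\\
P_V(k)&=\prod_{v\in V}(1+\sigma x_v).\label{eq:fac}
\end{align}
\end{lemma}

\begin{proof}
Drop the superscript $r$. For $k\in\R^V$ put $F_v=P_{\debar(v)}(k)$ and
$N_v=P_{\de(v)}(k)$. A subset of $\debar(v)$ is specified by whether it
contains $v$ and by its traces on the sets $\debar(w)$, $w\in\ch(v)$. No edge
joins two of these sets, so
\[
N_v=\prod_{w\in\ch(v)}F_w,\qquad
F_v-N_v=\sigma k_v\prod_{w\in\ch(v)}\bigl(N_w+q_{v,w}(F_w-N_w)\bigr).
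\]
Consequently, if $F_w=(1+\sigma x_w)N_w\neq0$ with $x_w\in I\cup\{0\}$ for all
$w\in\ch(v)$, then
\[
F_v=\Bigl(1+\sigma k_v\prod_{w\in\ch(v)}\rho_{v,w}(x_w)\Bigr)N_v.
\]
Working from the leaves to the root, we draw two conclusions. First, for
$k\in\cK$ the vector $x=x^{(r)}(k)$ satisfies \eqref{eq:rec} and lies in
$I^V$, since at each step $x_v>0$ and $1+\sigma x_v=F_v/N_v>0$. Second, any
$k\in\R^V$ and $x\in(I\cup\{0\})^V$ related by \eqref{eq:rec} satisfy
\begin{equation}\label{eq:sub}
F_v=(1+\sigma x_v)N_v=\prod_{u\in\debar(v)}(1+\sigma x_u),\qquad v\in V.
\end{equation}
Taking $v=r$ gives \eqref{eq:fac}.

Given $x\in I^V$, the system \eqref{eq:rec} has a unique solution $k$, which
is positive and smooth in $x$. By \eqref{eq:sub}, it only remains to check
that $k\in\cK$. This is clear for $\sigma=1$. For $\sigma=-1$, each
$\rho_{v,w}$ is increasing on $[0,1)$ and at least $1$, so $k\in(0,1)^V$. Fix
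$U\subseteq V$, and let $k'$ equal $k$ on $U$ and $0$ elsewhere. By
monotonicity, the recursion \eqref{eq:rec} run with $k'$ produces numbers
$0\le x'_v\le x_v<1$. Then \eqref{eq:sub} gives
$\Delta_U(k)=\Delta_V(k')=\prod_v(1-x_v')>0$.
\end{proof}

Write $z_v=x^{(v)}_v$ for the \emph{root coordinate} at $v$, and
$k_{-v}=(k_u)_{u\neq v}$. By Lemma \ref{lem:coord} with $r=v$, the vectors
$k_{-v}$ and $(x^{(v)}_u)_{u\neq v}$ are functions of each other, and
\begin{equation}\label{eq:root}
z_v=k_v\,\gamma_v(k_{-v}),\qquad
P_V(k)=(1+\sigma z_v)\,P_{V\setminus\{v\}}(k_{-v})
\end{equation}
for a positive function $\gamma_v$. Moreover, as $k$ ranges over the points of
$\cK$ with a given $k_{-v}$, the coordinate $z_v$ ranges over all of $I$.

\subsection{Changing the root across an edge}

\begin{lemma}\label{lem:edge}
Let $\{v,w\}\in E$, $s=x^{(w)}_v$ and $t=x^{(v)}_w$. Then
$x^{(v)}_u=x^{(w)}_u$ for $u\notin\{v,w\}$, and
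\[
z_v=s\,\rho_{v,w}(t),\qquad z_w=t\,\rho_{v,w}(s).
\]
In particular, the pairs $(z_v,t)$ and $(s,z_w)$ are functions of each other.
\end{lemma}

\begin{proof}
A vertex $u\notin\{v,w\}$ has the same descendants for both roots. Now use
\eqref{eq:rec} together with $\ch^{(v)}(v)=\ch^{(w)}(v)\cup\{w\}$ and the
symmetric relation.
\end{proof}

\section{Forward direction: from tree-beta laws to independence}
\label{sec:forward}

\begin{proof}[Proof of Theorem \ref{thm:direct}]
For any real $\lambda$ and $(a_v)_{v\in V}$, let
\begin{equation}\label{eq:f}
f(k)=P_V(k)^\lambda\prod_{v\in V}k_v^{a_v-1},\qquad k\in\cK.
\end{equation}
In logarithmic coordinates, the Jacobian matrix of the substitution
\eqref{eq:rec} is triangular with unit diagonal. Thus
$\prod_v\dd k_v/k_v=\prod_v\dd x_v/x_v$. By \eqref{eq:rec} and \eqref{eq:fac},
the image of $f(k)\,\dd k$ under $x^{(r)}$ has density
\begin{equation}\label{eq:prod}
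x_r^{a_r-1}(1+\sigma x_r)^\lambda\prod_{v\neq r}
x_v^{a_v-1}(1+\sigma x_v)^{\lambda+a_{v_r}}
(1+\sigma q_{v_r,v}x_v)^{-a_{v_r}},\qquad x\in I^V.
\end{equation}
For the first kind, this is integrable when $\beta$ and all $a_v$ are
positive. For the second kind, the factor indexed by $v$ is of order
$x_v^{a_v-1-\beta}$ at infinity, unless $v\neq r$ and $q_{v_r,v}=0$, in which
case it is of order $x_v^{a_v+a_{v_r}-1-\beta}$. So for $a\in(0,\beta)^V$ the
function $f$ is integrable exactly when $a_v+a_w<\beta$ on all edges of weight
zero. After normalization, \eqref{eq:prod} is the stated product law. Both
implications follow, because $x^{(r)}$ is a bijection.
\end{proof}

\section{Converse direction: from independence to tree-beta laws}
\label{sec:converse}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Put $X^{(v)}=x^{(v)}(K)$, $Z_v=X^{(v)}_v$ and $R_v=1+\sigma Z_v$.

\medskip\noindent
\emph{Step 1: neutrality at every vertex.} We claim that
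\begin{equation}\label{eq:neutral}
Z_v\text{ is independent of }K_{-v}\qquad\text{for every }v\in V.
\end{equation}
Fix $v$ and let $w\neq v$. Prolong the path from $w$ to $v$ until it ends at a
leaf $\ell$, possibly $\ell=v$. Let $\Gamma$ be the vertex set of its part
from $v$ to $\ell$. Moving the root along $\Gamma$ by Lemma \ref{lem:edge}, we
see that $X^{(v)}$ agrees with $X^{(\ell)}$ outside $\Gamma$, and that
$X^{(v)}|_\Gamma$ is a function of $X^{(\ell)}|_\Gamma$. Since
$w\notin\Gamma$, the variable $X^{(v)}_w$ is independent of
$(X^{(v)}_u)_{u\neq w}$. Splitting off the components $w\neq v$ one at a time
shows that $X^{(v)}$ has independent components. As $K_{-v}$ is a function of
$(X^{(v)}_u)_{u\neq v}$, \eqref{eq:neutral} follows.

\medskip\noindent
\emph{Step 2: an identity on each edge.} Let $\cN=\{2,3,\dots\}$ if
$\sigma=-1$, and $\cN=\{-1,-2,\dots\}$ if $\sigma=1$. Fix adjacent vertices
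$v,w$, and take $n\in\cN$ and $j\in\{0,1\}$. The weight $P_V(K)^nK_v^j$ lies
in $(0,1]$, by \eqref{eq:fac} if $\sigma=-1$ and because $P_V(K)\ge1+K_v$ if
$\sigma=1$. Let $\mathbb Q$ be the probability measure whose density with
respect to the original one is proportional to this weight.

By \eqref{eq:root}, the weight is $R_v^nZ_v^j$ times a function of $K_{-v}$.
It is also $R_w^n$ times a function of $K_{-w}$. Hence \eqref{eq:neutral}
remains true at $v$ and $w$ under $\mathbb Q$, and the laws of $Z_v$ and $Z_w$
are reweighted by $R_v^nZ_v^j$ and $R_w^n$, respectively. The point is that
the new law of $Z_w$ does not depend on $j$.

Write $q=q_{v,w}$, $S=X^{(w)}_v$ and $T=X^{(v)}_w$, and consider
\[
\Pi=\frac1D\begin{pmatrix}1&\sigma T\\ \sigma S&qST\end{pmatrix},
\qquad D=1+\sigma S+\sigma T+qST.
\]
Lemma \ref{lem:edge} gives $D=R_v(1+\sigma T)>0$. So $\Pi$ has the form
\eqref{eq:rows} with
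\[
A=\frac1{R_v},\qquad \xi=\frac1{1+\sigma T},\qquad\eta=\frac1{1+\sigma qT}.
\]
The hypotheses of Proposition \ref{prop:det} hold under $\mathbb Q$:
\begin{itemize}
\item $(\xi,\eta)$ is a function of $K_{-v}$, hence independent of $A$.
\item $A,\xi,\eta$ are positive. They are bounded by $1$ if $\sigma=1$, and by
$1/P_V(K)$ if $\sigma=-1$, in view of \eqref{eq:fac} and $q<1$. In the latter
case $n\ge2$, so in both cases they are square integrable.
\item Each of $1-A=\sigma Z_v/R_v$ and $\xi-\eta$ has a constant non-zero
sign, the latter because $q\neq1$.
\end{itemize}
Exchanging $v$ and $w$ transposes $\Pi$. Therefore
$\kappa(1/R_v)=\kappa(1/R_w)$ under $\mathbb Q$.

To express this under the original measure, put
\[
M_v(n,j)=\E[R_v^nZ_v^j],\qquad
\kappa_v(n,j)=\frac{M_v(n-2,j+1)\,M_v(n,j)}{M_v(n-1,j)\,M_v(n-1,j+1)}.
\]
All moments used here and below are expectations of bounded positive
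variables. By \eqref{eq:kappa}, the values of $\kappa(1/R_v)$ and
$\kappa(1/R_w)$ under $\mathbb Q$ are $\kappa_v(n,j)$ and $\kappa_w(n,0)$.
Taking $j=0$ and $j=1$, we obtain
\begin{equation}\label{eq:key}
\kappa_v(n,0)=\kappa_w(n,0)=\kappa_v(n,1),\qquad n\in\cN.
\end{equation}
Since $G$ is connected, $\kappa_v(n,0)$ does not depend on $v$. It equals $1$
exactly when $Z_v$ is Dirac, which is excluded at the leaves. Hence no $Z_v$
is Dirac.

\medskip\noindent
\emph{Step 3: the root coordinates have beta laws.} Fix $v$, omit it from the
notation, and put
\[
g_n=\frac{M(n,0)}{M(n,1)},\qquad
c_n=\frac{M(n,0)\,M(n-1,2)}{M(n,1)\,M(n-1,1)}.
\]
By \eqref{eq:key}, $c_n/c_{n-1}=\kappa(n,0)/\kappa(n,1)=1$ for $n\in\cN$. The
relation $R=1+\sigma Z$ gives $M(n,j)=M(n-1,j)+\sigma M(n-1,j+1)$. Using this
with $j=1$ and then with $j=0$, we get
\[
\sigma c_n=\frac{M(n,0)}{M(n-1,1)}-g_n=\sigma+g_{n-1}-g_n.
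\]
So $g_n-g_{n-1}=g_{n-1}-g_{n-2}$ for $n\in\cN$.

Let $W=R^{-\sigma}$, which takes values in $(0,1)$, and let
\[
h_m=\frac{\E[W^m]}{\E[W^m(1-W)]},\qquad m=0,1,\dots.
\]
Then $h_m=g_m$ if $\sigma=-1$, and $h_m=1+g_{-m-1}$ if $\sigma=1$. In both
cases $(h_m)_{m\ge0}$ is an arithmetic progression. We have $h_0>1$, and
$h_1/h_0=1/\kappa(W)>1$ because $W$ is not Dirac. We can therefore write
$h_m=(a+b+m)/a$ with $a,b>0$, which means that
\[
\frac{\E[W^{m+1}]}{\E[W^m]}=1-\frac1{h_m}=\frac{b+m}{a+b+m},\qquad m\ge0.
\]
These are the moment ratios of $\BetaI(b,a)$, so $W$ has that law.

Restoring the index, we have $Z_v\sim\BetaI(a_v,\beta_v)$ with $\beta_v=b_v$
for the first kind, and $Z_v\sim\BetaII(a_v,\beta_v)$ with $\beta_v=a_v+b_v$
for the second kind. Inserting the moments of $W$ gives, respectively,
\[
\kappa_v(2,0)=\frac{\beta_v+1}{\beta_v}
\qquad\text{and}\qquad
\kappa_v(-1,0)=\frac{\beta_v+1}{\beta_v+2}.
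\]
By \eqref{eq:key}, all the $\beta_v$ are equal to a single $\beta>0$. Thus,
for every $v$, the variable $Z_v$ has density proportional to
$z^{a_v-1}(1+\sigma z)^\lambda$ on $I$.

\medskip\noindent
\emph{Step 4: the joint law.} Define $f$ by \eqref{eq:f} with these
parameters. By \eqref{eq:neutral} and \eqref{eq:root}, the conditional law of
$K_v$ given $K_{-v}$ has density proportional to $f(\,\cdot\,,K_{-v})$ on the
whole corresponding section of $\cK$. Conditioning on $K_{-v}$ therefore gives
\[
\E\Bigl[\frac{\partial_v\varphi(K)}{f(K)}\Bigr]=0,
\qquad\varphi\in C_c^\infty(\cK),\quad v\in V.
\]
In other words, the locally finite measure $\mathbb P(K\in\dd k)/f(k)$ has
zero distributional gradient on $\cK$. This open set is connected by Lemma
\ref{lem:coord}, so the measure is a multiple of Lebesgue measure. Hence $K$
has density proportional to $f$.

In particular, $f$ is integrable. For the second kind, Step 3 gave
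$a\in(0,\beta)^V$, so Section \ref{sec:forward} shows that $a_v+a_w<\beta$
whenever $q_{v,w}=0$. Thus $K$ has a tree-beta law with parameters as in
Definition \ref{def:laws}.
\end{proof}

\begin{remark}
Steps 2--4 use only \eqref{eq:neutral} and the fact that one root coordinate
is non-Dirac. So these two conditions already characterize the tree-beta laws.
For $|V|=2$, Step 1 is unnecessary, and Steps 2--4 prove the two bivariate
characterizations that \cite{GSW26} deduces from \cite{KLPW25}.
\end{remark}

\end{document}
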